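\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\def\Z{\mathbb Z}
\def\F{\mathbb F_3}
\def\T{\mathcal T}
\def\K{\mathcal K}
\def\S{\Sigma}

\begin{document}

\title[Surgery of order three and the Torelli group]{Dehn surgery of order three, Burnside groups and the Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two closed 3-manifolds are $3$-congruent if they are related by Dehn surgeries along slopes at distance three from the meridian. Using twists along embedded surfaces, we classify closed oriented 3-manifolds up to $3$-congruence. We give (a) a complete invariant, the Burnside group of exponent three together with a fundamental class; (b) a finite list of normal forms for each rank of mod $3$ homology, built from commutators of Dehn twists modelled on trivalent trees. It follows that the obstruction with which D\k{a}bkowski and Przytycki disproved the Montesinos--Nakanishi conjecture is the only obstruction in the corresponding problem for 3-manifolds. We also determine which mapping classes can change a congruence class.
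\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Congruence of knots goes back to R. Fox \cite{Fo}. It was extended to 3-manifolds by M. Lackenby \cite{La} and studied further by P. Gilmer \cite{Gi1}, \cite{Gi2}. Throughout, $M$ and $M'$ are closed, connected, oriented 3-manifolds. A {\em $3$-surgery} is a Dehn surgery on a knot along a slope $\mu+3\lambda$, where $\mu$ is the meridian and $\lambda$ is any longitude. Equivalently, the slope has distance three from the meridian. We write $M\equiv M'$, and call $M$ and $M'$ {\em $3$-congruent}, if a sequence of $3$-surgeries takes $M$ to $M'$, preserving orientation.

A $3$-move on a link, which inserts three half twists in a pair of strands, is a $3$-surgery on the double branched cover. The Montesinos--Nakanishi conjecture \cite[Problem 1.59]{Ki} asserted that $3$-moves reduce every link to a trivial link. M. D\k{a}bkowski and J. Przytycki \cite{DP1}, \cite{DP2} disproved it by showing that the cover of a certain link is not $3$-congruent to a connected sum of copies of $S^1\times S^2$. Their tool was the largest quotient of exponent three of the fundamental group.

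This leaves the problem of finding {\em all} the obstructions, that is, of classifying 3-manifolds up to $3$-congruence. To our knowledge the earlier work gives necessary conditions and examples only. In this paper we solve the problem. In particular, we:
\begin{itemize}
\item Give a complete invariant, which consists of finite data.
\item Show that each rank of mod $3$ homology carries finitely many classes, and estimate their number.
\item Identify the finite quotient of the mapping class group that governs the effect of twisting on congruence classes.
\end{itemize}

\subsection{Twists in topology and commutators in group theory}
Our use of twists has a parallel in the work of S. Garoufalidis and J. Levine \cite{GL1}, \cite{GL2} on finite type invariants. They fix a surface $\S$ in $M$ and study the map $h\mapsto M_h$, where $M_h$ is obtained by cutting along $\S$ and regluing by $h$. This map turns identities among Dehn twists into identities among surgeries. They also show that iterated commutators of Dehn twists, along curves in a Lagrangian, realize trivalent graphs.

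They filter the mapping class group by its lower central series and work over $\mathbb Q$. We divide it by the cubes of Dehn twists. The effect is that only two shapes of graph survive, the trees $\mathsf Y$ and $\mathsf H$.

\subsection{The role of the genus one twist}
The twist along the boundary of a genus one surface is the simplest mapping class that can change the Casson invariant \cite{Mo}. It is also a product of cubes of Dehn twists and their inverses. A crossing change in a surgery knot can be realized by such a twist. Hence, up to $3$-congruence, a surgery depends only on the {\em homotopy} class of its knot and on the framing. This is what allows a bordism argument to work in dimension three.

\subsection{Statement of the results}
For a group $G$ let $B(G)=G/G^3$, where $G^3$ is generated by all cubes. For a connected space $X$ put $B(X)=B(\pi_1X)$. The {\em Burnside group} $B(M)$ is a finite $3$-group. Put $b(M)=\dim H_1(M;\F)$.

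Let $G$ have exponent three. For $x\in G$ let $e(x)\in H_3(G;\Z)$ be the image of a fixed generator of $H_3(\Z/3;\Z)\cong\Z/3$ under the homomorphism $1\mapsto x$. Define
$$\bar H_3(G)=H_3(G;\Z)/\langle e(x): x\in G\rangle .$$
This is a functor of $G$. The fundamental class of $M$ has an image $[M]\in H_3(B(M);\Z)$, and we denote its class in $\bar H_3(B(M))$ by $\theta(M)$.

\begin{theorem}\label{thm.main}
$M\equiv M'$ if and only if there is an isomorphism $B(M)\to B(M')$ that takes $\theta(M)$ to $\theta(M')$.
\end{theorem}

For the normal forms, let $A_{il}$ ($i<l$) be the standard generators of the pure braid group on $b$ strands. Given exponents $u_{ijl},v_{ijkl}\in\{0,1,-1\}$, put
\begin{equation}\label{eq.w}
w_l=\prod_{i<j<l}[A_{il},A_{jl}]^{u_{ijl}}\prod_{i<j<k<l}[[A_{il},A_{jl}],A_{kl}]^{v_{ijkl}},
\end{equation}
with the factors in a fixed order. Let $M_b(u,v)$ be the result of $0$-surgery on the closure of the braid $w_1w_2\cdots w_b$.

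\begin{theorem}\label{thm.normal}
If $b(M)=b$, then $M\equiv M_b(u,v)$ for some $u$ and $v$.
\end{theorem}

\begin{remark}
View $A_{il}$ as a Dehn twist on a disk with $b$ holes, lying in the standard Heegaard surface of $\#^bS^1\times S^2$. The twisting curves lie in a Lagrangian. The two kinds of factor in \eqref{eq.w} are then commutators of the type used in \cite{GL2}, for the trees $\mathsf Y$ and $\mathsf H$ with distinct labels on their legs.
\end{remark}

\begin{theorem}\label{thm.trivial}
Let $b=b(M)$. Then $M\equiv\#^bS^1\times S^2$ if and only if $B(M)$ is a free group of exponent three, that is, if and only if
$$|B(M)|=3^{\,b+\binom b2+\binom b3}.$$
\end{theorem}

\begin{corollary}\label{cor.count}
Let $N(b)$ be the number of $3$-congruence classes with $b(M)=b$. Then $N(0)=N(1)=N(2)=1$. Also $N(3)=2$, the classes being those of $\#^3S^1\times S^2$ and the $3$-torus. In general
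$$\binom b4-2b^2\ \le\ \log_3N(b)\ \le\ \binom b4+\binom b3 .$$
The lower bound holds already among manifolds with the integral cohomology ring of $\#^bS^1\times S^2$.
\end{corollary}

Let $\S_{g,1}$ be a surface of genus $g$ with one boundary component, $\Gamma_{g,1}$ its mapping class group and $\T$ its Torelli group. We write $G_1=G$, $G_{n+1}=[G,G_n]$ for the lower central series of a group $G$.

\begin{theorem}\label{thm.torelli}
For $h\in\Gamma_{g,1}$ the following are equivalent:
\begin{itemize}
\item $M_h\equiv M$ for every embedding of $\S_{g,1}$ in every $M$.
\item $h$ acts trivially on $B(\S_{g,1})$.
\end{itemize}
The subgroup $\mathcal N_g$ of such $h$ contains $\T_3$. For $g\ge3$ it does not contain $\T_2$, and its index in $\Gamma_{g,1}$ is
$$|Sp_{2g}(\F)|\cdot 3^{\binom{2g}3+\binom{2g}4}.$$
\end{theorem}

Twisting by elements of $\T_k$ generates the $Y_k$-equivalence of Goussarov and Habiro, see \cite{Ma}. Thus $Y_3$-equivalence implies $3$-congruence, while $Y_2$-equivalence does not.

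\subsection{Plan of the proof}
Section \ref{sec.pre} collects the facts that we need on groups of exponent three and on mapping class groups. Section \ref{sec.proofs} begins with the homotopy invariance of surgery and then proves the theorems in order. Section \ref{sec.dis} compares them with earlier work, and section \ref{sec.end} states what remains open.

\subsection{Attributions}
The invariance of $B(M)$ is due to D\k{a}bkowski and Przytycki. The relation in lemma \ref{lem.genusone} is classical, see \cite{Co}, and so is the genus one surface spanning a crossing circle. Passing from a class in $H_3$ to a cobordism made of $2$-handles follows T. Cochran, A. Gerges and K. Orr \cite{CGO}. A related interplay between link homotopy, handle slides and Engel relations appears in work of M. Freedman and V. Krushkal \cite{FK}.

\section{Preliminaries}\label{sec.pre}

\subsection{Groups of exponent three}\label{sub.burn}
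Let $F$ be free on $x_1,\dots,x_n$, and put $B=B(F)$ and $V=H_1(F;\F)$. We use the following theorem of Levi and van der Waerden \cite{LW}.
\begin{itemize}
\item $B_4=1$ and $|B|=3^{\,n+\binom n2+\binom n3}$.
\item The commutator and the triple commutator induce isomorphisms $\Lambda^2V\cong B_2/B_3$ and $\Lambda^3V\cong B_3$.
\end{itemize}
Thus each element of $B_2$ is uniquely of the form
\begin{equation}\label{eq.lw}
\prod_{i<j}[x_i,x_j]^{u_{ij}}\prod_{i<j<k}[[x_i,x_j],x_k]^{v_{ijk}},\qquad u_{ij},v_{ijk}\in\{0,1,-1\}.
\end{equation}
Every finitely generated group $G$ of exponent three is a finite $3$-group. If $\dim H_1(G;\F)=n$, then $G$ is a quotient of $B$, by the Burnside basis theorem.

\subsection{Twisting along surfaces}
Let $\S\subset M$ be a compact oriented surface and $c$ a simple closed curve on $\S$, with Dehn twist $t_c$. Cutting and regluing by $t_c^k$ is the surgery on $c$ with slope $\mu\pm k\lambda$, where $\lambda$ is the longitude given by $\S$ and the sign is fixed by orientation conventions. Hence $M_{ht_c^{\pm3}}\equiv M_h$ for every mapping class $h$ that fixes $\partial\S$. A conjugate of a Dehn twist is a Dehn twist. So the congruence class of $M_h$ depends only on $h$ modulo the normal subgroup generated by cubes of twists.

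\begin{lemma}\label{lem.genusone}
If $\S\subset M$ has genus one and one boundary component, and $t$ is the twist along a curve parallel to $\partial\S$, then $M_{t^{\pm1}}\equiv M$.
\end{lemma}

\begin{proof}
Let $a,b$ be the twists along two curves of $\S$ that meet once. Then $aba=bab$, the element $z=(ab)^3=(aba)^2$ is central, and $t=z^2$. Conjugating by $a$ gives $z=(a^2b)^2$, and symmetrically $z=(b^2a)^2$. Modulo $a^3$ and $b^3$ these equations read $z=(a^{-1}b)^2$ and $z=(b^{-1}a)^2$. The right sides are inverse to each other, so $z^2=1$ modulo cubes of twists.
\end{proof}

The next lemma describes how our invariants change under regluing.

\begin{lemma}\label{lem.glue}
Let $M=X\cup Y$ and $M'=X\cup Y'$, where $Y,Y'$ are handlebodies attached along the connected surface $S=\partial X$. Suppose that $B(S)\to B(Y)$ and $B(S)\to B(Y')$ have the same kernel. Put $O=Y\cup_S-Y'$. Then there are canonical isomorphisms $B(M)\cong B(M')$ and $B(O)\cong B(Y)$, and $[M]-[M']$ is the image of $[O]$ under $B(Y)\to B(M)$.
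\end{lemma}

\begin{proof}
Let $R$ be the common kernel and $Z=X\cup Y\cup Y'$. By van Kampen's theorem, each of $B(M)$, $B(M')$ and $B(Z)$ is the quotient of $B(X)$ by the normal closure of the image of $R$. Likewise $B(O)=B(S)/R=B(Y)$. In $H_3(Z;\Z)$ the fundamental class of $O$ is the difference of those of $M$ and $M'$. Now map $Z$ to $K(B(Z),1)$.
\end{proof}

\subsection{Johnson's homomorphism}\label{sub.johnson}
These facts are used only for theorem \ref{thm.torelli}. Put $\pi=\pi_1\S_{g,1}$ and $H=\pi/\pi_2$. The group $\T_n$ acts trivially on $\pi/\pi_{n+1}$. For $g\ge3$, D. Johnson \cite{Jo1}, \cite{Jo2} proved the following.
\begin{itemize}
\item The action on $\pi/\pi_3$ defines a surjection $\tau:\T\to\Lambda^3H\subset H\otimes\Lambda^2H$. Its image is spanned by the images of bounding pair maps $t_ct_{c'}^{-1}$.
\item The kernel $\K$ of $\tau$ is generated by twists along separating curves, and $\K/\T_2$ is a $2$-group.
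\end{itemize}
We also need Mennicke's theorem \cite{Me}: for $g\ge2$, the kernel of the surjection $Sp_{2g}(\Z)\to Sp_{2g}(\F)$ is generated by cubes of transvections.

\section{Proofs}\label{sec.proofs}

\subsection{Surgery and homotopy}
For a framed link $L\subset M$ we write $M_L$ for the result of surgery. Changing the framing of a component by $3$ preserves the congruence class of $M_L$, since the old and new slopes have distance three.

\begin{lemma}\label{lem.inv}
Let $M'$ be obtained from $M$ by the surgery of slope $\mu+3\lambda$ on an oriented knot representing $x\in B(M)$. Then $B(M')\cong B(M)$ canonically, and $[M']=[M]+\epsilon\, e(x)$, where $\epsilon=\pm1$ is a universal sign. In particular $b(M')=b(M)$.
\end{lemma}

\begin{proof}
Apply lemma \ref{lem.glue} to the old and new solid tori. Here $B(S)=H_1(S;\F)$ and both kernels are spanned by $\mu$. The manifold $O$ is a fixed oriented lens space. Its fundamental group is $\Z/3$, generated by the knot, and its fundamental class generates $H_3(\Z/3;\Z)$.
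\end{proof}

\begin{lemma}\label{lem.homotopy}
Let $K,K'\subset M$ be freely homotopic knots. For every framing of $K$ there is a framing of $K'$ with $M_K\equiv M_{K'}$.
\end{lemma}

\begin{proof}
By general position it suffices to treat one crossing change. This is effected by $\pm1$-surgery on the boundary $C$ of a small disk $D$ that meets $K$ in two points of opposite sign. Thus $M_{K'}=(M_K)_C$ for a suitable framing of $K'$.

Remove from $D$ neighborhoods of the two points, and attach a tube that follows one of the two arcs of $K$ between them. Since the signs are opposite, the result $\S$ is orientable. It has genus one, it is disjoint from $K$, and it induces on its boundary $C$ the same framing as $D$. So $\S\subset M_K$, and the surgery on $C$ is the twist of lemma \ref{lem.genusone}.
\end{proof}

\begin{lemma}\label{lem.burnside}
The conclusion of lemma \ref{lem.homotopy} holds whenever $K$ and $K'$, suitably oriented, represent conjugate elements of $B(M)$.
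\end{lemma}

\begin{proof}
In $\pi_1M$ the class of $K$ is conjugate to the class of $K'$ times a product of cubes. By induction we may assume that there is just one cube $x^3$.

Choose a knot $J$ disjoint from $K'$ that represents $x$. Let $c$ be a curve of slope $\mu+3\lambda$ on the boundary of a tubular neighborhood of $J$. Form a band sum $K''$ of $K'$ and $c$ in the exterior of $J$, choosing the band so that $K''$ is homotopic to $K$ in $M$. Lemma \ref{lem.homotopy} gives a framing with $M_K\equiv M_{K''}$.

Let $\tilde M$ be the result of the $3$-surgery on $J$ with slope $c$. In $\tilde M$ the curve $c$ bounds a meridian disk of the new solid torus, whose interior misses $K'$ and the band. Hence $K''$ is isotopic to $K'$ in $\tilde M$. Transporting the framing, we get
$$M_{K''}\equiv\tilde M_{K''}=\tilde M_{K'}\equiv M_{K'} .$$
The two congruences here are single $3$-surgeries on $J$.
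\end{proof}

\begin{corollary}\label{cor.null}
Let $K\subset M$ be a framed knot that is trivial in $B(M)$. If $b(M_K)=b(M)$, then $M_K\equiv M$.
\end{corollary}

\begin{proof}
Apply lemma \ref{lem.burnside} with $K'$ an unknot in a ball, and reduce its framing to $0$ or $\pm1$. This shows that $M_K$ is congruent to $M\#S^1\times S^2$ or to $M$. The first case is excluded by the invariance of $b$.
\end{proof}

\subsection{Proof of theorem \ref{thm.main}}
The condition is necessary by lemma \ref{lem.inv}. For the converse, identify $B(M)$ and $B(M')$ with one group $G$ so that $\theta(M)=\theta(M')$. We proceed in three steps.

\medskip\noindent{\bf Step 1.} {\em We may assume that $[M]=[M']$ in $H_3(G;\Z)$.}

The difference is a sum of classes $e(x)$, each of order dividing three. Every $x\in G$ is represented by a knot. By lemma \ref{lem.inv}, $3$-surgeries on $M$ can therefore add to $[M]$ any multiple of any $e(x)$.

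\medskip\noindent{\bf Step 2.} {\em There is a cobordism $W$ from $M$ to $M'$, made of $2$-handles only, such that $B(M)\to B(W)$ and $B(M')\to B(W)$ are isomorphisms.}

The oriented bordism group $\Omega_3(K(G,1))$ equals $H_3(G;\Z)$. So there is a connected oriented cobordism $W$ with a homomorphism $\psi:\pi_1W\to G$ extending the given ones on both ends. Choose an ordered handle decomposition relative to $M$ without $0$- or $4$-handles.

Since $\pi_1M\to G$ is onto, we can slide a foot of each $1$-handle along a loop in $M$ so that the circle running once over the handle lies in $\ker\psi$. Surgery on this circle replaces the $1$-handle by a $2$-handle. It does not change $\partial W$, and $\psi$ extends over the new manifold. Treat the $3$-handles in the same way, as $1$-handles attached to $M'$.

Now $\pi_1M$ and $\pi_1M'$ both map onto $\pi_1W$. The composite $B(M)\to B(W)\to G$ is an isomorphism and its first map is onto, so both maps are isomorphisms. The same holds for $M'$.

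\medskip\noindent{\bf Step 3.} {\em The ends of any cobordism as in step 2 are $3$-congruent.}

We induct on the number $r$ of handles, the case $r=0$ being trivial. Let $L=K_1\cup\dots\cup K_r$ be the attaching link and $X$ its exterior. Each $K_i$ is null-homotopic in $W$. So it is trivial in $B(M)$, and in particular in $H_1(M;\F)$.

The kernel of $H_1(X;\F)\to H_1(M;\F)$ is spanned by the meridians $\mu_i$. Relations among them come from intersecting $L$ with classes in $H_2(M;\F)$, so there are none. The framing curves lie in this kernel, say $\lambda_i=\sum_jA_{ij}\mu_j$. Here $A$ is the mod $3$ linking matrix of $L$, which is symmetric. It follows that
\begin{equation}\label{eq.rank}
b(M_L)=b(M)+r-\operatorname{rank}A .
\end{equation}
Since $b(M')=b(M)$, the matrix $A$ is invertible. If its diagonal vanishes, choose $A_{ij}\ne0$ and slide $K_i$ over $K_j$. The new diagonal entry is $\pm2A_{ij}\neq0$. So we may assume that $A_{11}\ne0$.

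Put $M_1=M_{K_1}$. Formula \eqref{eq.rank} for the knot $K_1$ gives $b(M_1)=b(M)$, and corollary \ref{cor.null} gives $M_1\equiv M$. The other $r-1$ handles form a cobordism $W_1$ from $M_1$ to $M'$. We have surjections
$$B(M_1)\to B(W_1),\qquad B(M')\to B(W_1),\qquad B(W_1)\to B(W).$$
The finite groups $B(M_1)$, $B(M')$ and $B(W)$ all have order $|G|$, so these surjections are isomorphisms. By induction $M_1\equiv M'$, and the theorem follows. \qed

\subsection{Proof of theorem \ref{thm.normal}}\

\medskip\noindent{\bf Step 1.} {\em $M\equiv S^3_L$ for a framed link $L$ with $b$ components.}

Choose a framed link in $M$ whose components represent a basis of $H_1(M;\F)$, and let $N$ be the result of surgery. By Poincar\'e duality the meridians of this link vanish in the mod $3$ homology of its exterior. Hence $H_1(N;\F)=0$ and $B(N)=1$. By theorem \ref{thm.main}, $N\equiv S^3$.

Now $M$ is obtained from $N$ by surgery on the dual link, which has $b$ components. Perform the $3$-surgeries from $N$ to $S^3$ on knots disjoint from it. They carry the dual link to the required $L$.

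\medskip\noindent{\bf Step 2.} {\em We may take $L$ to be a closed pure braid.}

Every link is link-homotopic to the closure of a pure braid \cite{HL}. A link homotopy is a sequence of homotopies of single components in the complement of the others. To each of these apply lemma \ref{lem.homotopy}, in the manifold obtained by surgery on the other components.

\medskip\noindent{\bf Step 3.} {\em Reduction of the braid.}

Comb the braid as $w_1w_2\cdots w_b$, where $w_l$ lies in the free group $F^{(l)}$ on $A_{1l},\dots,A_{l-1,l}$. Realize $w_l$ by moving strand $l$ only.

Replace $w_l$ by any word with the same image in $B(F^{(l)})$. This changes only the $l$-th component of $L$. It does not change the class of that component in the Burnside group of the complement of the others. By lemma \ref{lem.burnside}, applied after surgery on the other components, the congruence class is preserved for a suitable framing.

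Since $b(S^3_L)=b$, the linking matrix of $L$ vanishes mod $3$. So the image of $w_l$ lies in $B(F^{(l)})_2$, and by \eqref{eq.lw} we may replace $w_l$ by a word of the form \eqref{eq.w}. After these replacements the value of $b$ is unchanged, so the framings are multiples of $3$. Change them to $0$. \qed

\subsection{Proof of theorem \ref{thm.trivial} and corollary \ref{cor.count}}
Let $F$ be the free group on the meridians $x_1,\dots,x_b$ at the top of the braid $w_1\cdots w_b$. Let $\ell_1,\dots,\ell_b\in F$ be the $0$-framed longitudes. Artin's presentation of the closed braid group gives
$$\pi_1M_b(u,v)=\langle x_1,\dots,x_b\mid \ell_1,\dots,\ell_b\rangle .$$
Setting $x_l=\dots=x_b=1$ in $\ell_l$ gives the path of strand $l$ in the complement of the first $l-1$ strands. We identify $F^{(l)}$ with $\langle x_1,\dots,x_{l-1}\rangle$ by pushing the $l$-th point. Then this path is
\begin{equation}\label{eq.long}
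\phi_l(w_l),
\end{equation}
where $\phi_l$ is the automorphism induced by the pure braid $w_1\cdots w_{l-1}$. Note that $\phi_l$ acts trivially on homology.

\begin{proof}[Proof of theorem \ref{thm.trivial}]
If $M\equiv\#^bS^1\times S^2$, then $B(M)\cong B(F)$. Conversely, suppose that $|B(M)|=|B(F)|$, and write $M\equiv M_b(u,v)$. Then every $\ell_l$ is trivial in $B(F)$. By \eqref{eq.long}, every $w_l$ is trivial in $B(F^{(l)})$. Uniqueness in \eqref{eq.lw} gives $u=v=0$, and $M_b(0,0)=\#^bS^1\times S^2$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor.count}]
The upper bound counts the pairs $(u,v)$, and it settles $b\le2$. For $b=3$ and $u_{123}=\pm1$ the link is the Borromean rings and the manifold is the $3$-torus. Its Burnside group is abelian, hence not free.

For the lower bound take $u=0$. The braid then lies in the third term of the lower central series of the pure braid group, so each $\ell_l$ lies in $F_3$. In particular the linking numbers and triple linking numbers vanish, and $M_b(0,v)$ has the cohomology ring of $\#^bS^1\times S^2$.

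Let $\bar\ell_l$ be the image of $\ell_l$ in the central subgroup $B(F)_3=\Lambda^3V$, and let $R_v$ be the span of the $\bar\ell_l$. Then $\dim R_v\le b$ and $B(M_b(0,v))=B(F)/R_v$. By \eqref{eq.long}, the tuple $(\bar\ell_1,\dots,\bar\ell_b)$ determines $v$.

Suppose that $M_b(0,v)\equiv M_b(0,v')$. An isomorphism of their Burnside groups lifts to an endomorphism of $B(F)$. This is invertible on $V$, so it is an automorphism, and it takes $R_v$ to $R_{v'}$. It acts on $\Lambda^3V$ through $GL(V)$. Thus for fixed $v$ there are at most $3^{b^2}$ possible subspaces $R_{v'}$. Each contains at most $3^{b^2}$ tuples of length $b$. So a congruence class accounts for at most $3^{2b^2}$ of the $3^{\binom b4}$ values of $v$.
\end{proof}

\subsection{Proof of theorem \ref{thm.torelli}}\

\medskip\noindent{\bf Step 1.} {\em The two conditions are equivalent.}

Let $\S=\S_{g,1}\subset M$, and let $Y=\S\times[0,1]$ be a regular neighborhood. Then $M_h$ is obtained by replacing $Y$ by a copy $Y'$ whose attaching map differs by $h$ on $\S\times\{1\}$. The group $\pi_1\partial Y$ is generated by a bottom and a top copy of $\pi$. On these the map to $\pi_1Y=\pi$ is $(\mathrm{id},\mathrm{id})$, and the map to $\pi_1Y'=\pi$ is $(\mathrm{id},h_*)$. The manifold $O=Y\cup-Y'$ has fundamental group $\pi/\langle\langle x^{-1}h_*(x)\rangle\rangle$.

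Suppose that $h$ acts trivially on $B(\pi)$. Then lemma \ref{lem.glue} applies, and $B(O)=B(\pi)$ is free. By theorem \ref{thm.trivial}, $O\equiv\#^{2g}S^1\times S^2$. The classifying map of this connected sum factors through a graph, so $\theta(O)=0$. Lemma \ref{lem.glue} now gives $\theta(M_h)=\theta(M)$, and theorem \ref{thm.main} gives $M_h\equiv M$.

Suppose that $h$ acts nontrivially. Take $M=Y\cup-Y$. Then $B(M)=B(\pi)$, while $B(M_h)\cong B(O)$ is a proper quotient of it. So $M_h\not\equiv M$.

The group $\T_3$ acts trivially on $\pi/\pi_4$, and $B(\pi)_4=1$. Hence $\T_3\subset\mathcal N_g$. From now on let $g\ge3$ and $V=H\otimes\F$.

\medskip\noindent{\bf Step 2.} {\em The index of $\mathcal N_g$ is $|Sp_{2g}(\F)|\cdot3^{\binom{2g}3}\cdot|\K/\K\cap\mathcal N_g|$.}

The cube of a Dehn twist changes a loop by inserting cubes, so it lies in $\mathcal N_g$. By Mennicke's theorem, $\mathcal N_g\T$ is therefore the kernel of $\Gamma_{g,1}\to Sp_{2g}(\F)$.

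An element $h\in\T$ acts on $B(\pi)/B(\pi)_3$ through the reduction of $\tau(h)$ in $\Lambda^3V\subset V\otimes\Lambda^2V$. So $\tau(\T\cap\mathcal N_g)\subset3\Lambda^3H$. Equality holds, because the cube of a bounding pair map lies in $\mathcal N_g$. Hence $\mathcal N_g\K$ has index $3^{\binom{2g}3}$ in $\mathcal N_g\T$.

\medskip\noindent{\bf Step 3.} {\em $\K/\K\cap\mathcal N_g\cong\Lambda^4V$.}

Let $c$ bound a subsurface whose mod $3$ homology is $W\subset V$, with symplectic basis $a_i,b_i$. Put $\omega_W=\sum a_i\wedge b_i$. The twist $t_c$ conjugates the group of the subsurface by its boundary, and fixes a complementary free factor of $\pi$. So it acts on $B(\pi)$ by $x\mapsto x\,f_c(x)$, where $f_c:V\to\Lambda^3V$ is linear. Up to a universal sign, $f_c(x)=\omega_W\wedge x$ on $W$ and $f_c=0$ on $W^\perp$. That is,
$$f_c(x)=\pm\tfrac12\,\iota_x(\omega_W\wedge\omega_W),$$
where $\iota_x$ is contraction by the intersection form.

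Such automorphisms compose by adding the maps $f_c$, and contraction embeds $\Lambda^4V$ in $\operatorname{Hom}(V,\Lambda^3V)$. Thus the image of $\K$ is the span $E\subset\Lambda^4V$ of the elements $\omega_W\wedge\omega_W$. Every nondegenerate subspace $W$ occurs, since $\Gamma_{g,1}$ maps onto $Sp_{2g}(\F)$.

Taking $W=P\oplus P'$, for orthogonal nondegenerate planes $P$ and $P'$, shows that $\omega_P\wedge\omega_{P'}\in E$. The second exterior power of a symplectic space is spanned by the $\omega_{P'}$ of its nondegenerate planes. Indeed, a product $x\wedge y$ with $x\cdot y=0$ equals $x\wedge(y+z)-x\wedge z$ for any $z$ with $x\cdot z=1$. Hence $E$ contains $\omega_P\wedge\Lambda^2P^\perp=\omega_P\wedge\Lambda^2V$ for every $P$. By the same remark, $E=\Lambda^4V$.

This proves the formula for the index. Finally, $\K/\T_2$ is a $2$-group, so it cannot map onto $\Lambda^4V\neq0$. Therefore $\T_2\not\subset\mathcal N_g$. \qed

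\section{Discussion}\label{sec.dis}

\subsection{Links and 3-manifolds}
Double branched covers give the following dictionary.
\begin{center}
\begin{tabular}{|c|c|}\hline
Links & 3-Manifolds\\ \hline
$3$-move & $3$-surgery\\ \hline
trivial link with $b+1$ components & $\#^bS^1\times S^2$\\ \hline
$3^{b+1}$ Fox $3$-colorings & $b(M)=b$\\ \hline
third Burnside group \cite{DP1} & $B(M)$\\ \hline
\end{tabular}
\end{center}
The class $\theta$ of the cover is thus an invariant of links under $3$-moves. By theorem \ref{thm.main}, any invariant that factors through the congruence class of the cover is determined by the Burnside group and $\theta$. By corollary \ref{cor.count}, no such invariant can distinguish a link with at most $27$ Fox $3$-colorings from the trivial link with the same number of colorings.

Our theorems do not classify links up to $3$-moves. The surgeries in lemma \ref{lem.homotopy} need not be symmetric under the covering involution.

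\subsection{Comparison with the results of Lackenby and Gilmer}
For a general modulus $n$, Lackenby \cite{La} and Gilmer \cite{Gi1} obstruct congruence by quantum invariants, and for suitable $n$ these separate integral homology spheres. So theorem \ref{thm.main} cannot hold for all $n$. Our use of $n=3$ in lemma \ref{lem.genusone} is essential.

Gilmer \cite{Gi1}, \cite{Gi2} also shows that the mod $n$ cohomology ring is an invariant for odd $n$, and that the $3$-torus is not congruent to $\#^3S^1\times S^2$ for $n>2$. For $n=3$, corollary \ref{cor.count} shows that the ring is a complete invariant when $b\le3$. It also shows that the ring is far from complete when $b$ is large.

\section{A question for the mapping class group}\label{sec.end}

Let $\mathcal C_g\subset\Gamma_{g,1}$ be the subgroup generated by the cubes of Dehn twists. Then $\mathcal C_g\subset\mathcal N_g$. By theorem \ref{thm.torelli}, twisting by an element of the finite index subgroup $\mathcal N_g$ can always be achieved by $3$-surgeries. However, the surgery curves need not lie on the given surface, and we have not shown that $\mathcal C_g$ has finite index. The index of such power subgroups is the subject of a problem of J. Birman, see \cite{Hu}, \cite{Fu}. Our results suggest a precise form of it.

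\begin{question}
Is $\mathcal C_g=\mathcal N_g$ for all large $g$?
\end{question}

\begin{thebibliography}{CGO}

\bibitem[CGO]{CGO} T. Cochran, A. Gerges, K. Orr, {\em Dehn surgery equivalence relations on 3-manifolds}, Math. Proc. Cambridge Philos. Soc. {\bf 131} (2001).

\bibitem[Co]{Co} H. S. M. Coxeter, {\em Factor groups of the braid group}, Proc. Fourth Canadian Math. Congress (1957).

\bibitem[DP1]{DP1} M. D\k{a}bkowski, J. Przytycki, {\em Burnside obstructions to the Montesinos--Nakanishi 3-move conjecture}, Geom. Topol. {\bf 6} (2002).

\bibitem[DP2]{DP2} M. D\k{a}bkowski, J. Przytycki, {\em Unexpected connections between Burnside groups and knot theory}, Proc. Natl. Acad. Sci. USA {\bf 101} (2004).

\bibitem[Fo]{Fo} R. H. Fox, {\em Congruence classes of knots}, Osaka Math. J. {\bf 10} (1958).

\bibitem[FK]{FK} M. Freedman, V. Krushkal, {\em Engel relations in 4-manifold topology}, Forum Math. Sigma {\bf 4} (2016).

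\bibitem[Fu]{Fu} L. Funar, {\em On power subgroups of mapping class groups}, J. G\"okova Geom. Topol. {\bf 8} (2014).

\bibitem[GL1]{GL1} S. Garoufalidis, J. Levine, {\em Finite type 3-manifold invariants, the mapping class group and blinks}, J. Differential Geom. {\bf 47} (1997).

\bibitem[GL2]{GL2} S. Garoufalidis, J. Levine, {\em Finite type 3-manifold invariants and the structure of the Torelli group I}, Invent. Math. {\bf 131} (1998).

\bibitem[Gi1]{Gi1} P. Gilmer, {\em Congruence and quantum invariants of 3-manifolds}, Algebr. Geom. Topol. {\bf 7} (2007).

\bibitem[Gi2]{Gi2} P. Gilmer, {\em Remarks on congruence of 3-manifolds}, J. Knot Theory Ramifications {\bf 18} (2009).

\bibitem[HL]{HL} N. Habegger, X.-S. Lin, {\em The classification of links up to link-homotopy}, J. Amer. Math. Soc. {\bf 3} (1990).

\bibitem[Hu]{Hu} S. Humphries, {\em Normal closures of powers of Dehn twists in mapping class groups}, Glasgow Math. J. {\bf 34} (1992).

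\bibitem[Jo1]{Jo1} D. Johnson, {\em An abelian quotient of the mapping class group $\mathcal I_g$}, Math. Ann. {\bf 249} (1980).

\bibitem[Jo2]{Jo2} D. Johnson, {\em The structure of the Torelli group II, III}, Topology {\bf 24} (1985).

\bibitem[Ki]{Ki} R. Kirby (ed.), {\em Problems in low-dimensional topology}, AMS/IP Stud. Adv. Math. {\bf 2.2} (1997).

\bibitem[La]{La} M. Lackenby, {\em Fox's congruence classes and the quantum-$SU(2)$ invariants of links in 3-manifolds}, Comment. Math. Helv. {\bf 71} (1996).

\bibitem[LW]{LW} F. Levi, B. L. van der Waerden, {\em \"Uber eine besondere Klasse von Gruppen}, Abh. Math. Sem. Univ. Hamburg {\bf 9} (1933).

\bibitem[Ma]{Ma} G. Massuyeau, {\em Surgery equivalence relations for 3-manifolds}, arXiv:2301.12428.

\bibitem[Me]{Me} J. Mennicke, {\em Zur Theorie der Siegelschen Modulgruppe}, Math. Ann. {\bf 159} (1965).

\bibitem[Mo]{Mo} S. Morita, {\em Casson's invariant for homology 3-spheres and characteristic classes of surface bundles I}, Topology {\bf 28} (1989).

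\end{thebibliography}
\end{document}
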